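\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,mathrsfs}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cW{{\cal W}}
\def\cM{{\cal M}}
\def\cF{{\cal F}}
\def\cA{{\cal A}}
\def\scri{\mathscr{I}}
\def\RP{\mathbb{RP}^1}
\numberwithin{equation}{section}

\title{\boldmath Entanglement Wedges in 3D Flat Holography: Nesting and Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The swing surface computes entanglement entropy in the flat$_3$/BMSFT model, but the bulk regions proposed as its entanglement wedge have not been shown to nest or to detect entanglement phase transitions. We prove that a Poincar\'e covariant, nested wedge that depends only on the endpoints and causal domain of an interval is empty or is the whole spacetime. Once a light cone cut through the endpoints is also specified, covariance, nesting and complementarity have exactly two solutions, which are mirror images. They are the crooked halfspaces of Drumm. For one of them, the wedges of two nested intervals can be nested if and only if strong subadditivity holds. Two intervals have a connected wedge exactly in the connected phase, and this wedge always contains the entanglement wedge cross section. For any number of intervals we give a bulk criterion for the dominant pairing, a necessary and sufficient condition for that pairing to bound an embedded wedge, and a connected wedge theorem. The embedding condition fails on an open set of configurations of three or more intervals. All statements concern classical geometry.}

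\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In AdS/CFT the extremal surface that computes the entropy of a boundary region \cite{RT,HRT} also bounds its entanglement wedge, the part of the bulk which that region encodes \cite{HHLR,DHW}. Nested regions have nested wedges \cite{Wall}. This property is called entanglement wedge nesting (EWN). When the dominant surface of two intervals changes, their wedge changes from disconnected to connected. It is natural to ask how much of this picture survives without a cosmological constant.

The simplest place to ask is the flat$_3$/BMSFT model, which relates 3D Einstein gravity to a BMS$_3$ invariant field theory on null infinity \cite{BT,Bagchi}. The entropy of an interval was computed in \cite{BBGR}. Its bulk dual is a swing surface, made of two null ropes and a spacelike bench \cite{JSW,HR,Swing,Modular}. Mutual information was studied in \cite{AF}. Several mixed state measures have been matched with an entanglement wedge cross section (EWCS) \cite{Basu,Basak,Camargo}.

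Liu \cite{Liu} examined the wedge that these computations presuppose and found serious difficulties. The bifurcating horizons divide Minkowski space into four regions. The only one that contains a strip of future null infinity is the same for an interval and for its complement. No region satisfying EWN was found, and no bulk distinction was found between the connected and disconnected phases. For non-symmetric intervals, the EWCS can lie outside the region that had been taken as the connected wedge.

More recent work has clarified how swing surfaces are related to AdS$_3$ and why they are not flat limits of RT surfaces \cite{CP,SY,MS}. Wedges in flat space have also been attached to other data, such as subregions of spatial infinity \cite{GK} and cuts of null infinity \cite{CPST}. To our knowledge the questions raised in \cite{Liu} have remained open. In this paper we obtain the following answers.
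\begin{itemize}
\item The search for a nested wedge cannot succeed if the wedge depends only on the endpoints and causal domain of the interval (Theorem 1).
\item It succeeds if the interval also carries a \emph{frame}, meaning a light cone cut through its endpoints. The wedge is then unique up to parity (Theorem 2).
\item EWN is equivalent to strong subadditivity. The two interval transition is the point at which one wedge ceases to be embedded and the other becomes embedded. In the connected phase the wedge contains the EWCS (Theorem 4).
\item For $n$ intervals there are exact bulk criteria for dominance and for embedding. They agree for $n=2$ and differ for $n\geq3$ (Theorem 5). There is also a causal condition that forces the fully connected phase (Theorem 6).
\end{itemize}

The regions that we find are known in geometry. Drumm introduced crooked planes and halfspaces to build fundamental domains for Margulis spacetimes \cite{Drumm}. Their disjointness was characterized in \cite{DG,BCDG}, and their description by fixed points of Killing fields is due to Danciger, Gu\'eritaud and Kassel \cite{DGK}. Our Theorem 3 is the known disjointness criterion, rewritten in terms of entropies. The new results are the five theorems listed above.

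Section \ref{sec:model} reviews the model in terms of light cone cuts. Section \ref{sec:nogo} proves the obstruction, and section \ref{sec:single} constructs the wedge of one interval. Sections \ref{sec:two} and \ref{sec:multi} treat two and more intervals. Section \ref{sec:concl} lists what remains open, and appendix \ref{app} covers thermal states.

\section{flat$_3$/BMSFT model and light cone cuts}
\label{sec:model}

We take $c_L=0$ and $c_M=3/G$ throughout. As in \cite{Liu}, we work in the global Minkowski space $\cM$ that contains the Poincar\'e vacuum.

\subsection{Bulk points as cuts}

The Poincar\'e vacuum has metric $-2\,du\,dr+r^2dz^2$. The future light cone of a point $X=(u_X,r_X,z_X)$ meets $\scri^+$ along the cut \cite{KN}
\be
u=c_X(z)=u_X+\tfrac12 r_X(z-z_X)^2\equiv a+\ell z+bz^2 .
\ee
The three coefficients are linear coordinates on $\cM$, in which
\be
ds^2=d\ell^2-4\,da\,db . \label{metric}
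\ee
The Poincar\'e vacuum is the half $b>0$, and $\cM$ is the space of all real polynomials of degree at most two. We include the generator $z=\infty$, so that $z\in\RP$. The following facts will be used.
\begin{itemize}
\item A translation adds a polynomial to all cuts. A Lorentz transformation is a M\"obius map $f\in PSL(2,\mathbb R)$, acting by $(u,z)\to(f'(z)u,f(z))$. Thus $c_X(z)\partial_z$ transforms as a vector field, and $z=\infty$ is described in the chart $-1/z$. A dilation multiplies all cuts by a positive constant.
\item By \eqref{metric}, the squared interval between $X\neq Y$ is the discriminant of $c_X-c_Y$. The separation is spacelike, null or timelike according as this polynomial has two distinct zeros on $\RP$, a double zero, or a pair of complex zeros.
\item The point $X$ can send a signal to $(u,z)\in\scri^+$ if and only if $c_X(z)\leq u$.
\item The null rays that end on the generator $z_0$ are $c_{X_0}+\frac r2(z-z_0)^2$ with $r\to\infty$.
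\end{itemize}

\subsection{Swing surfaces and frames}

An \emph{interval} consists of two endpoints $p_i=(u_i,z_i)$, $p_j=(u_j,z_j)$ on different generators, together with one of the two open arcs between $z_i$ and $z_j$. We write $A_{ij}$ for the arc running from $z_i$ to $z_j$ in the direction of increasing $z$, and we use the same letter for the interval. The complement is $A_{ij}^c=A_{ji}$. The causal domain $D[A]$ is the strip of $\scri^+$ over the arc.

The two horizons of the interval are the null planes $c_X(z_i)=u_i$ and $c_X(z_j)=u_j$. They meet in the bifurcation line $\gamma_{ij}$, whose points are the cuts through both endpoints. The bulk modular flow is the boost about $\gamma_{ij}$ \cite{Modular}. Write $u_{ij}=u_i-u_j$ and $z_{ij}=z_i-z_j$. On $\gamma_{ij}$ we have
\be
c_X'(z_i)+c_X'(z_j)=\frac{2u_{ij}}{z_{ij}}, \label{slopes}
\ee
and $c_X'(z_i)$ is an arc length parameter.

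A rope is a null ray ending at $p_i$. It lies on the line $c_X(z_i)=u_i$, $c_X'(z_i)=m_i$ for some slope $m_i$. The freedom in $m_i$ is the known freedom in the choice of regulator \cite{JSW,HR}. By \eqref{slopes}, the bench between two ropes has signed length
\be
\sigma_{ij}=\frac{2u_{ij}}{z_{ij}}-m_i-m_j . \label{sigma}
\ee
The standard ropes have $m_i=0$, and they give the entropy
\be
S_{ij}=\frac{u_{ij}}{2Gz_{ij}} .
\ee
The quantity $\sigma_{ij}$ is Poincar\'e invariant. For translations this follows from \eqref{slopes}. For a M\"obius map it follows from $m_i\to m_i+u_if''(z_i)/f'(z_i)$ and the identity $f'(z_i)/(f(z_i)-f(z_j))=1/z_{ij}+f''(z_i)/2f'(z_i)$.

A \emph{frame} of an interval is a point $V\in\gamma_{ij}$. Equivalently, it is a cut $c_V$ through both endpoints, or a pair of slopes $m_i=c_V'(z_i)$, $m_j=c_V'(z_j)$ with $\sigma_{ij}=0$. A framed interval $(A,V)$ is determined by the point $V$ and the arc $A$.

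For a union of intervals, the entropy is the minimum of $S(P)=\sum_{(ij)\in P}S_{ij}$ over pairings $P$ of the endpoints \cite{AF,Liu}. Every pairing contains each $m_i$ once, so pairings can be compared using $\sigma_{ij}/4G$ with any slopes. For $z_1<z_2<z_3<z_4$, vary the identity $z_{13}z_{24}=z_{12}z_{34}+z_{14}z_{23}$ by $\delta z_i=u_i$. This gives
\be
S_{13}+S_{24}=\chi\,(S_{12}+S_{34})+(1-\chi)(S_{14}+S_{23}),\qquad
\chi=\frac{z_{12}z_{34}}{z_{13}z_{24}}\in(0,1). \label{ptolemy}
\ee
In particular, the crossing pairing is never the strict minimum.

\medskip
\textbf{Comments:} The cuts through both endpoints are the boundary modular flow lines of the interval. For the endpoints $\pm(\frac12,1)$ they are $u=z/2+\lambda(z^2-1)$. The partial entanglement correspondence of \cite{Liu} assigns to this flow line the bulk point $(a,\ell,b)=(-\lambda,\frac12,\lambda)$, which is the apex of its light cone. Choosing a frame therefore means drawing the interval along one modular flow line. Drawing it as a straight segment puts $V$ at the midpoint of the standard bench.

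\section{An obstruction for intervals without a frame}
\label{sec:nogo}

We first ask for very little. Nesting will be required only for intervals whose endpoints lie on one light cone cut. For such intervals all $\sigma_{ij}$ can be set to zero at once, so strong subadditivity is saturated and the entropies give no reason for EWN to fail.

\medskip
\textbf{Theorem 1.} \emph{Assign a set $\cW(A)\subset\cM$ to every interval $A$, covariantly under the proper orthochronous Poincar\'e group. Suppose that $\cW(A)\subset\cW(B)$ whenever the arc $A$ is contained in the arc $B$ and their endpoints lie on one light cone cut. Then either all the $\cW(A)$ are empty, or all of them equal $\cM$.}

\medskip
\emph{Proof.} Suppose that some point lies in some $\cW(A)$, and take it as the origin. Let $\cF$ be the set of intervals whose wedge contains the origin.

\emph{Step 1. If $u_iu_j>0$, then $A_{ij}\in\cF$ if and only if $A_{ji}\in\cF$.} Move the endpoints to $z=0$ and $z=\infty$. A cut $a+\ell z+bz^2$ through them has $ab>0$. The Lorentz transformation $z\to-a/(bz)$ maps it to $a-\ell z+bz^2$. This transformation therefore exchanges the two endpoints and the two arcs, and it fixes the origin.

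\emph{Step 2. If one interval on a cut $c_V\neq0$ belongs to $\cF$, then all intervals on that cut do.} Let $A\in\cF$ lie on the cut. Take any small arc $E\subset A^c$ on whose closure $c_V$ does not vanish. Nesting gives $E^c\in\cF$, and step 1 gives $E\in\cF$. Every arc that meets $A^c$ contains such an $E$, so it belongs to $\cF$. Now let $C$ be any arc, and choose $E$ so small that $C$ meets $E^c$. Repeating the argument with $E$ in place of $A$ gives $C\in\cF$.

\emph{Step 3.} The cuts of two spacelike separated points cross twice, so they share an interval. Any two nonzero points are both spacelike to some third nonzero point. Every interval lies on a nonzero cut. By step 2, $\cF$ therefore contains every interval. Translation covariance then gives $\cW(A)=\cM$ for all $A$. \hfill$\square$

\medskip
\textbf{Comments:} Nothing was assumed about the shape or topology of $\cW(A)$. The theorem covers each of the four causal regions of \cite{Liu}, and every other region built covariantly from the bifurcation line and its horizons.

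\section{Entanglement wedge of a single framed interval}
\label{sec:single}

We now look for open sets $\cW(A,V)\subset\cM$ with three properties.
\begin{itemize}
\item[(W1)] \textbf{Covariance.} The assignment is covariant under proper orthochronous Poincar\'e transformations and under dilations.
\item[(W2)] \textbf{Nesting on one cut.} If $A\subset B$, then $\cW(A,V)\subset\cW(B,V)$.
\item[(W3)] \textbf{Complementarity.} $\cW(A^c,V)$ is the complement of the closure of $\cW(A,V)$.
\end{itemize}
Dilations are included because neither the classical field equations nor the swing surface construction contains a length scale.

\subsection{Construction}

Regard $\RP$ as the boundary of the hyperbolic upper half-plane. Let $\Pi(A)$ be the union of the arc $A$ and the open hyperbolic half-plane that borders it. To a nonzero polynomial $h$ we attach a point $\pi_+(h)$ as follows.
\begin{itemize}
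\item If $h$ has two zeros on $\RP$, take the one at which $h$ decreases.
\item If $h$ has a double zero, take that zero.
\item If $h$ has complex zeros, take the one in the upper half-plane.
\end{itemize}
Put $\pi_-(h)=\pi_+(-h)$. Both maps are M\"obius covariant and invariant under positive rescaling of $h$. Define
\be
\cW^\pm(A,V)=\{X\neq V:\ \pi_\pm(c_X-c_V)\in\Pi(A)\}. \label{def}
\ee
The two assignments are exchanged by the parity $z\to-z$. For a point $X$ spacelike to $V$, the definition of $\cW^+$ says that the cut of $X$ crosses the cut of $V$ downwards inside the interval.

To make \eqref{def} explicit, take $V=0$ and $A=(0,\infty)$, and put $\delta=\ell^2-4ab$. For $\delta\geq0$,
\be
\pi_+=\frac{2a}{\sqrt\delta-\ell}\quad(\ell<0),\qquad
\pi_+=-\frac{\sqrt\delta+\ell}{2b}\quad(\ell>0).
\ee
For $\delta<0$ we have $ab>0$ and $\mathrm{Re}\,\pi_+=-\ell/2b$. For $\ell=0$, the point $\pi_+$ lies in $\Pi(A)$ exactly when $a>0>b$. Hence
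\be
\cW^+(A,V)=\{\ell<0,\ a>0\}\ \cup\ \{a>0>b\}\ \cup\ \{\ell>0,\ b<0\}. \label{explicit}
\ee
This set is open and connected. It is a crooked halfspace with vertex $V$ \cite{Drumm,BCDG}. We call its boundary the \emph{wall}. The wall consists of the \emph{stem} $\{\ell=0,\ ab\geq0\}$ and the two \emph{wings} $\{a=0,\ \ell<0\}$ and $\{b=0,\ \ell>0\}$. In a general chart the wing at $p_i$ is the half of a horizon
\be
w_i=\{X:\ c_X(z_i)=u_i,\ c_X'(z_i)<m_i\},\qquad m_i=c_V'(z_i). \label{wing}
\ee
Near a point of a wing, the wedge is simply one side of that horizon. The wedge of $A_{ij}$ lies to the future of $w_i$ and to the past of $w_j$.

The middle set in \eqref{explicit} is a Rindler wedge, and it does not depend on the frame. In a general chart this gives
\be
c_X(z_i)>u_i,\quad c_X(z_j)<u_j\quad\Longrightarrow\quad X\in\cW^+(A_{ij},V)\ \text{ for every frame }V. \label{core}
\ee

\subsection{Uniqueness}

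\textbf{Theorem 2.} \emph{The assignments satisfying (W1)--(W3) are exactly $\cW^+$ and $\cW^-$. If (W3) is weakened to $\cW(A,V)\cap\cW(A^c,V)=\emptyset$, then the assignment is contained in $\cW^+$ or in $\cW^-$.}

\medskip
\emph{Proof.} Properties (W1) and (W2) are immediate from \eqref{def}. The closure of \eqref{explicit} is $\{\ell\leq0,\ a\geq0\}\cup\{\ell\geq0,\ b\leq0\}$. The map $z\to-1/z$ sends $A$ to $A^c$ and $(a,\ell,b)$ to $(b,-\ell,a)$. It carries \eqref{explicit} onto the complement of that closure, which proves (W3) for $\cW^+$. Parity gives the same for $\cW^-$.

Conversely, let $\cW$ satisfy the weaker hypotheses, and set $V=0$. For a point $X$ with cut $h$, let $\cF_X$ be the set of arcs $A$ with $X\in\cW(A,0)$. It has three properties.
\begin{enumerate}
\item It is invariant under the Lorentz transformations that fix $X$.
\item Any two members intersect. Indeed, if $A,B\in\cF_X$ were disjoint, then (W2) would give $A^c\in\cF_X$.
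\item Every member contains the closure of another member. Indeed, $\cW(A,0)$ is open, so $gA\in\cF_X$ for all Lorentz transformations $g$ near the identity. We can choose $g$ to move both ends of $A$ inwards.
\end{enumerate}
There are four cases.
\begin{itemize}
\item \textbf{$X=0$.} The stabilizer is the whole Lorentz group, so $\cF_X$ is empty by 1 and 2.
\item \textbf{$X$ timelike.} The stabilizer consists of the rotations about $\pi_\pm(h)$. If this point is not in $\Pi(A)$, the half turn moves $A$ to a disjoint arc. So every member has $\pi_\pm(h)\in\Pi(A)$.
\item \textbf{$X$ null.} The stabilizer is the parabolic group that fixes $\pi_\pm(h)$. If a member misses this point, then by 3 so does the closure of another member. A large parabolic translation moves the latter off itself. So every member contains $\pi_\pm(h)$.
\item \textbf{$X$ spacelike.} The stabilizer is the flow of $h\partial_z$, which attracts to $\pi_+(h)$ and repels from $\pi_-(h)$. Suppose that a member $A$ misses $\pi_-(h)$ and a member $B$ misses $\pi_+(h)$. By 3 we may assume the same of their closures. The flow pushes $A$ into an arbitrarily small neighbourhood of $\pi_+(h)$, and hence off $B$, contrary to 2. So either all members contain $\pi_+(h)$, or all contain $\pi_-(h)$.
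\end{itemize}
The spacelike points form a single orbit of Lorentz transformations and dilations, so one sign works for all of them. Thus $\cW\subset\cW^\epsilon$ for a fixed sign $\epsilon$. If (W3) holds, then
\be
\cW(A,V)=\cM\setminus\overline{\cW(A^c,V)}\ \supset\ \cM\setminus\overline{\cW^\epsilon(A^c,V)}=\cW^\epsilon(A,V),
\ee
so $\cW=\cW^\epsilon$. \hfill$\square$

\subsection{Comparison with AdS/CFT}

From now on $\cW$ means $\cW^+$. The properties below were not imposed, and they can be read from \eqref{explicit}.
\begin{itemize}
\item \textbf{Modular flow.} The flow acts by $(a,\ell,b)\to(e^{s}a,\ell,e^{-s}b)$ and preserves the wedge. The reflection $(a,\ell,b)\to(-a,\ell,-b)$, which is its continuation to $s=i\pi$, exchanges the wedges of $A$ and $A^c$.

\item \textbf{Boundary.} For $z_0\in A$, the polynomial $(z-z_0)^2$ lies in the open cone \eqref{explicit}. Every null ray ending in $D[A]$ is therefore eventually in $\cW(A,V)$, and every ray ending in $D[A^c]$ is eventually in $\cW(A^c,V)$. So the wedge meets $\scri^+$ in the causal domain. The same argument with $-(z-z_0)^2$ shows that it also reaches the antipodal strip of $\scri^-$.

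\item \textbf{Causal regions.} The candidate wedge of \cite{Liu} is the future region $\{a,b>0\}$. The stem divides it in two and gives one half to each of $A$ and $A^c$. The past region is divided in the opposite way. Each of the two spacelike regions goes entirely to one side.

\item \textbf{Swing surface and the sign of the entropy.} The wall always contains the bifurcation line. By \eqref{wing}, it contains the standard rope at $p_i$ exactly when $m_i\geq0$. Since $m_i+m_j=4GS_{ij}$, the standard swing surface lies on the wall if and only if $S_{ij}\geq0$ and $V$ is on the bench. For $\cW^-$ the condition is $S_{ij}\leq0$. The sign of the entropy is thus the handedness of the wedge whose wall carries the swing surface.
\end{itemize}

\textbf{Comments:} Unlike in AdS, the wedges of $A$ and $A^c$ are not spacelike separated. Under (W1), this cannot be avoided if the wedge is to reach all of $D[A]$. Set $V=0$. A ray ending in $D[A]$ above the cut $c_V$ is eventually timelike from $V$, so the wedge contains a future timelike vector $X$. If the Lorentz transformation $g$ maps $A$ to $A^c$, then $gX\in\cW(A^c,V)$. For large $\lambda$, the point $\lambda X\in\cW(A,V)$ lies in the timelike future of $gX$.

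\section{EWN and the two interval phase transition}
\label{sec:two}

Property (W2) concerns intervals on one cut. We now allow arbitrary endpoints on distinct generators.

\subsection{When two wedges are disjoint}

The following criterion is equivalent to those of \cite{DG,BCDG}. We include a short proof to fix the signs. The idea of comparing two Killing fields along a geodesic is taken from \cite{DGK}.

\medskip
\textbf{Theorem 3.} \emph{Let $(A,V)$ and $(B,V')$ be framed intervals whose arcs have disjoint closures. Evaluate \eqref{sigma} with the slopes of the two frames. The two wedges are disjoint if and only if $\sigma_{ij}\geq0$ for each endpoint $i$ of $A$ and each endpoint $j$ of $B$. If all four inequalities are strict, then the closures of the wedges are disjoint.}

\medskip
\emph{Proof.} Two wings can meet only on $\gamma_{ij}$. By \eqref{slopes} and \eqref{wing},
\be
w_i\cap w_j\neq\emptyset\quad\Longleftrightarrow\quad\sigma_{ij}<0. \label{wingsmeet}
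\ee
Near a common point of two wings, the wedges are half-spaces with non-parallel boundaries, so they overlap. This proves necessity.

For sufficiency, choose a chart in which $A$ and $B$ are bounded and $A$ lies to the left of $B$. For $h=a+\ell z+bz^2$, define
\be
h[x,y]=a+\tfrac12\ell(x+y)+bxy=h(x)+\tfrac12(y-x)h'(x).
\ee
This is symmetric, and affine in each argument. Put $K=c_V-c_{V'}$. Translating $V'$ to the origin in \eqref{sigma} gives
\be
\sigma_{ij}=\frac{2K[z_i,z_j]}{z_i-z_j}. \label{polar}
\ee
So the hypothesis says that $K[x,y]\leq0$ at the four corners of the rectangle $\bar A\times\bar B$.

Suppose that $X$ lies in both wedges. Put $h_A=c_X-c_V$ and $h_B=c_X-c_{V'}$, so that $K=h_B-h_A$. The geodesic through $\pi_+(h_A)\in\Pi(A)$ and $\pi_+(h_B)\in\Pi(B)$ has one end $x\in A$ and the other end $y\in B$. There are two cases for $\zeta=\pi_+(h_A)$.
\begin{itemize}
\item If $\zeta$ is not real, then $h_A[x,y]$ is proportional to $xy-(x+y)\,\mathrm{Re}\,\zeta+|\zeta|^2$. This vanishes, because $\zeta$ lies on the semicircle with diameter $[x,y]$.
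\item If $\zeta$ is real, then $\zeta=x$ and $h_A[x,y]=\frac12(y-x)h_A'(x)\leq0$.
\end{itemize}
In the same way $h_B[x,y]\geq0$. Hence $K[x,y]\geq0$.

But $K[x,y]$ is an average of the four corner values with strictly positive weights. All four must therefore vanish, and so $K=0$. Then $h_A=h_B$, which is impossible because $\Pi(A)$ and $\Pi(B)$ are disjoint.

Finally, by (W3), the closure of $\cW(A,V)$ consists of $V$ and the points with $\pi_+(h_A)\in\overline{\Pi(A)}$. For a point in both closures, the same argument gives $K[x,y]\geq0$ at some point of the closed rectangle. If $h_A=0$ we take any point of $\Pi(A)$ for $\zeta$, and similarly if $h_B=0$. This is impossible when $K$ is negative at all four corners. \hfill$\square$

\subsection{Entanglement phase transition and the cross section}

Let $z_1<z_2<z_3<z_4$, and consider the region $A_{12}\cup A_{34}$. Define
\be
\Delta=S_{12}+S_{34}-S_{14}-S_{23}.
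\ee
The mutual information is $\max(\Delta,0)$. The EWCS is the extremal segment between $\gamma_{14}$ and $\gamma_{23}$, which is their common perpendicular. Denote its feet by $Q_{14}$ and $Q_{23}$.

\medskip
\textbf{Theorem 4.} \emph{The following are equivalent:
\begin{itemize}
\item[(a)] the connected pairing $(14)(23)$ is minimal, that is, $\Delta\geq0$;
\item[(b)] strong subadditivity holds, that is, $S_{13}+S_{24}\geq S_{14}+S_{23}$;
\item[(c)] there are frames such that $\cW(A_{23},V)\subset\cW(A_{14},V')$;
\item[(d)] this inclusion holds for $V=Q_{23}$ and $V'=Q_{14}$.
\end{itemize}
Likewise, $A_{12}$ and $A_{34}$ have frames with disjoint wedges if and only if $\Delta\leq0$. If $\Delta>0$, then
\be
\cW_{\rm conn}=\cW(A_{14},Q_{14})\cap\cW(A_{32},Q_{23}) \label{conn}
\ee
is connected, is bounded by two disjoint walls, and meets $\scri^+$ in $D[A_{12}]\cup D[A_{34}]$. It contains the whole EWCS apart from the two feet, which lie on the walls.}

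\medskip
\emph{Proof.} By \eqref{ptolemy}, $S_{13}+S_{24}-S_{14}-S_{23}=\chi\Delta$. So (a) and (b) are equivalent.

By (W3), the inclusion in (c) says that $\cW(A_{23},V)$ and $\cW(A_{41},V')$ are disjoint. Theorem 3 then gives $4G\Delta=\sigma_{12}+\sigma_{34}\geq0$. So (c) implies (a), and clearly (d) implies (c).

To show that (a) implies (d), move the four points to $z=-k,-1,1,k$ with $k>1$. Then $\sqrt\chi=(k-1)/(k+1)$. The two frames can be changed by multiples of $z^2-1$ and $z^2-k^2$, which span the even polynomials. There is thus a unique choice for which $c_V-c_{V'}$ is odd. Odd and even polynomials are orthogonal in \eqref{metric}, so this choice gives the feet of the common perpendicular:
\be
c_{Q_{23}}-c_{Q_{14}}=-\kappa z
\ee
for some real $\kappa$. Equation \eqref{polar} gives
\be
\sigma_{12}=\sigma_{34}=\frac{\kappa}{\sqrt\chi},\qquad
\sigma_{13}=\sigma_{24}=\kappa\sqrt\chi,\qquad
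\kappa=2G\sqrt\chi\,\Delta . \label{kappa}
\ee
All four lengths have the sign of $\Delta$, and (d) follows from Theorem 3. Relabelling the points cyclically changes the sign of $\Delta$ and gives the statement about $A_{12}$ and $A_{34}$.

Now let $\Delta>0$. By Theorem 3, the closures of $\cW(A_{23},Q_{23})$ and $\cW(A_{41},Q_{14})$ are disjoint. The two connected open sets in \eqref{conn} therefore cover $\cM$. Since $H_1(\cM)=0$, the Mayer--Vietoris sequence shows that their intersection is connected. It meets $\scri^+$ over $A_{14}\cap A_{32}=A_{12}\cup A_{34}$.

The interior points of the EWCS are
\be
c_X=c_{Q_{14}}-s\kappa z=c_{Q_{23}}+(1-s)\kappa z,\qquad 0<s<1.
\ee
Since $\kappa>0$, the signs of $c_X(z_i)-u_i$ for $i=1,2,3,4$ are
\be
(+,-,+,-). \label{signs}
\ee
By \eqref{core}, $X$ lies in both sets in \eqref{conn}. \hfill$\square$

\medskip
\textbf{Comments:}
\begin{itemize}
\item The wedge \eqref{conn} depends only on the four endpoints, since the EWCS supplies the frames. No symmetry of the intervals was assumed.
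\item By \eqref{kappa}, the signed length of the EWCS divided by $4G$ is $\frac12\sqrt\chi\,\Delta$. This is half the reflected entropy computed in \cite{Basak,Liu}. That expression is negative only when no connected wedge exists. At the transition the EWCS shrinks to a point, whose cut passes through all four endpoints.
\item Liu compared the symmetric inner interval $(l_u,l_z)=(1,2)$ with the outer intervals $(4,2.6)$ and $(1/2,4)$, and could not separate the two cases in the bulk. They have $\kappa=27/26$ and $\kappa=-3/8$. In the first case the wedges nest. In the second they do not nest for any frames.
\item Reversing the sign of $u$ exchanges $\cW^+$ with $\cW^-$ and reverses every $\sigma_{ij}$. So $\cW^-$ would select the pairing of \emph{maximal} entropy. The minimum rule fixes the sign left open by Theorem 2.
\end{itemize}

\section{Wedges of several intervals}
\label{sec:multi}

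\subsection{Dominant pairings and embedded wedges}

Let $z_1<\dots<z_{2n}$ and $\cA=A_{12}\cup\dots\cup A_{2n-1,2n}$. Draw $\RP$ as a round circle and a pairing as a set of chords.

Some minimal pairing is non-crossing. To see this, choose among the minimal pairings one of least total Euclidean chord length. If two of its chords crossed, then by \eqref{ptolemy} one of the two ways of uncrossing them would not raise the entropy. Either way shortens the total length, which is a contradiction.

A non-crossing pairing $P$ joins odd points to even points. A \emph{framing} of $P$ is a choice of frame for each chord, or equivalently of slopes $m_i$ with $\sigma_{ij}=0$ on $P$. Any two chords cut off two disjoint arcs, which face away from each other. We call the framing \emph{embedded} if the wedges of these two arcs are always disjoint. By Theorem 3,
\be
\text{the framing is embedded}\quad\Longleftrightarrow\quad\sigma_{ij}\geq0\ \text{ for all }i\neq j. \label{emb}
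\ee
We call it \emph{strictly embedded} if $\sigma_{ij}>0$ for all pairs outside $P$.

An embedded framing defines a wedge for $\cA$. The chords divide the disc into faces, and each face borders either $\cA$ or $\cA^c$. For a face $F$, let $\cW_F$ be the intersection of the wedges of its chords, each taken on the side of $F$. These regions have the following properties.
\begin{itemize}
\item They cover $\cM$ apart from the walls. Indeed, a point off the walls selects one side of each chord. This orients the edges of the tree dual to the chords, and an oriented finite tree has a sink.
\item They are disjoint. For two faces, take the chord of each that lies towards the other. If these chords coincide, apply (W3). Otherwise apply the definition of an embedded framing.
\item $\cW_F$ meets $\scri^+$ over the arcs that border $F$.
\item For a strictly embedded framing, each $\cW_F$ is connected. It is the complement of finitely many disjoint closed wedges, and the Mayer--Vietoris argument of Theorem 4 applies to them one at a time.
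\end{itemize}
The wedge of $\cA$ is the union of the $\cW_F$ over the faces that border $\cA$. The remaining faces give the wedge of $\cA^c$. The wings at odd points bound the wedge of $\cA$ from the past, and the wings at even points bound it from the future.

\medskip
\textbf{Theorem 5.} \emph{Let $P$ be a non-crossing pairing of $2n$ points.
\begin{itemize}
\item[(a)] $P$ is minimal if and only if it has a framing in which no wing at an odd point meets a wing at an even point.
\item[(b)] $P$ has an embedded framing if and only if
\be
2S(P)\leq\sum_{i=1}^{2n}S_{i\,\tau(i)} \label{derange}
\ee
for every permutation $\tau$ without fixed points. In particular, a pairing with an embedded framing is minimal.
\item[(c)] For $n=2$, every minimal non-crossing pairing has an embedded framing. For each $n\geq3$, there is a nonempty open set of configurations in which no pairing has one.
\end{itemize}}

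\emph{Proof.} We use duality for the assignment problem \cite{Schrijver}. It states that a perfect matching of a finite bipartite graph with edge costs $C_{ij}$ has minimal cost if and only if there are numbers $x_i,y_j$ with $x_i+y_j\leq C_{ij}$ on all edges and with equality on the matching. We take $C_{ij}=2u_{ij}/z_{ij}=4GS_{ij}$.

(a) Some minimal pairing is non-crossing, so $P$ is minimal if and only if it is minimal among the matchings of odd points with even points. By duality, this holds if and only if there are slopes with $\sigma_{ij}\geq0$ for all odd $i$ and even $j$, with equality on $P$. Now apply \eqref{wingsmeet}.

(b) Suppose that \eqref{emb} holds. Then $\sum_i\sigma_{i\tau(i)}\geq0=2\sum_P\sigma_{ij}$. Each $m_i$ appears twice on both sides, so this is \eqref{derange}.

Conversely, take two copies of the $2n$ points, and join $i$ in the first copy to $j$ in the second whenever $i\neq j$. The perfect matchings of this graph are the permutations without fixed points. Condition \eqref{derange} says that $P$, viewed as an involution, is a minimal one. Take $x_i,y_j$ from duality, and put $m_i=(x_i+y_i)/2$. Since $C_{ij}=C_{ji}$,
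\be
\sigma_{ij}=\tfrac12(C_{ij}-x_i-y_j)+\tfrac12(C_{ji}-x_j-y_i)\geq0,
\ee
with equality on $P$. This is an embedded framing. Restricting \eqref{derange} to involutions shows that $P$ is minimal.

(c) The case $n=2$ is Theorem 4. For $n\geq3$, place three points near $z=0$ on the line $u=-z$. Place the other $2n-3$ points near $z=L$ on the line $u=-(z-L)$. Within each cluster $C_{ij}=-2$. For $L$ large enough, $|C_{ij}|<2/n$ between the clusters.

Both clusters are odd, so every pairing has at least one pair joining them. Hence $\sum_PC_{ij}>-2(n-1)-2=-2n$. A permutation $\tau$ that is one cycle on each cluster has $\sum_iC_{i\tau(i)}=-4n$. Thus \eqref{derange} fails for every pairing. The failure is a finite set of strict inequalities, so it persists under small changes of the endpoints. \hfill$\square$

\subsection{A connected wedge theorem}

In AdS/CFT, a bulk causal condition can force an entanglement wedge to be connected \cite{MPS}; see \cite{AP} for a recent extension. The present model has a statement of the same kind, with a different causal condition. The choice of vertices in the proof is a form of Drumm's device for pulling crooked planes apart \cite{Drumm,BCDG}.

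\medskip
\textbf{Theorem 6.} \emph{Suppose that a bulk point $X$ lies in the chronological past of the right endpoint of each of $n\geq2$ intervals, and outside the causal past of each left endpoint. That is, $c_X(z_i)<u_i$ for even $i$ and $c_X(z_i)>u_i$ for odd $i$. Then the fully connected pairing $(23)(45)\cdots(2n,1)$ is the unique minimal pairing. It has a strictly embedded framing, whose wedge is connected and contains $X$. For $n=2$, such a point exists if and only if the mutual information is positive.}

\medskip
\emph{Proof.} Take $X$ as the origin, so that $u_i>0$ for even $i$ and $u_i<0$ for odd $i$. For each gap $A_{ij}$ between consecutive intervals, let $V$ be the orthogonal projection of $X$ on $\gamma_{ij}$:
\be
c_V(z)=\frac{u_i(z-z_j)^2+u_j(z-z_i)^2}{z_{ij}^2}.
\ee
This choice and the signs of the $u_i$ are Lorentz covariant. Given two gaps $A_{ij}$ and $A_{kl}$, with frames $V$ and $V'$, we may therefore assume that $z_i<z_j<z_k<z_l$. Here $u_i,u_k>0>u_j,u_l$. For $x\in[z_i,z_j]$ and $y\in[z_k,z_l]$,
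\begin{align}
z_{ij}^2\,c_V[x,y]&=u_i(x-z_j)(y-z_j)+u_j(x-z_i)(y-z_i)<0,\\
z_{kl}^2\,c_{V'}[x,y]&=u_k(x-z_l)(y-z_l)+u_l(x-z_k)(y-z_k)>0.
\end{align}
By \eqref{polar}, all four $\sigma$'s between the two gaps are positive. So the framing is strictly embedded. Every other pairing then has $\sum\sigma_{ij}>0$, and hence larger entropy.

The wedge of $\cA$ comes from the single central face, so it is connected. It contains $X$ by \eqref{core}. For $n=2$, the converse follows from \eqref{signs}, by taking $X$ to be any interior point of the EWCS. \hfill$\square$

\section{Conclusions and Open Questions}
\label{sec:concl}

The entanglement wedge of the flat$_3$/BMSFT model needs one more datum than its AdS counterpart. Without a frame there is no nontrivial covariant nested wedge. With a frame, (W1)--(W3) and the minimum rule leave exactly one. Its wall contains the bifurcation line, it ends on the boundary causal domain, and it reproduces the two interval phase diagram. Two questions are not settled here.

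\medskip
\textbf{Is there a reconstruction theorem?}

\medskip
We have characterized the wedge by symmetry, nesting and complementarity. We have not shown that bulk operators in it can be recovered from the boundary interval. The AdS argument \cite{DHW} cannot be carried over directly, because the wedges of $A$ and $A^c$ are not spacelike separated. Nesting is also conditional. By Theorem 4, the wedges of $A_{12}$ and $A_{34}$ overlap for all frames in the connected phase. This mirrors the boundary entropies: by \eqref{ptolemy}, strong subadditivity and weak monotonicity hold together only when $\Delta=0$. A reconstruction statement would have to account for both features.

\medskip
\textbf{What replaces the wedge when the walls must cross?}

\medskip
In the configurations of Theorem 5(c), the minimal pairing can still keep its past and future wings apart, but two wings of the same kind must then intersect. The obstruction is that two copies of the system could lower the total bench length by joining endpoints along odd cycles. We do not know whether these cycles correspond to saddles of a replica computation, or whether a wedge not bounded by single interval walls exists in that regime.

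\appendix

\section{Thermal states}
\label{app}

Consider the thermal state on the plane, which is dual to an $M>0$ zero mode background with non-compact $\phi$. Let its boundary coordinates be $(U,\phi)$, with thermal parameters $\beta_u$ and $\beta_\phi$. It is mapped to the vacuum by \cite{JSW}
\be
z=e^{\omega\phi},\qquad u=\omega z\,v,\qquad
\omega=\frac{2\pi}{\beta_\phi},\qquad v=U+\frac{\beta_u}{\beta_\phi}\phi .
\ee
A line of constant $U$ is mapped to a curve of slope $m=\omega v+\beta_u/\beta_\phi$. With these slopes, \eqref{sigma} becomes
\be
\frac{\sigma_{ij}}{4G}=\frac{c_M}{6}\left[\frac{\pi}{\beta_\phi}\,v_{ij}\coth\frac{\pi\phi_{ij}}{\beta_\phi}-\frac{\beta_u}{\beta_\phi}\right],
\ee
which is the thermal entropy of \cite{JSW}. The map preserves the order of the endpoints, and the slopes cancel in every comparison made in Theorems 4--6. These theorems therefore hold for the thermal entropies, with the wedges drawn in the covering Minkowski space. For compact $\phi$ there are additional winding configurations, which we have not considered.

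\begin{thebibliography}{99}
\bibitem{RT} S.~Ryu and T.~Takayanagi, \emph{Holographic derivation of entanglement entropy from AdS/CFT}, hep-th/0603001.
\bibitem{HRT} V.E.~Hubeny, M.~Rangamani and T.~Takayanagi, \emph{A covariant holographic entanglement entropy proposal}, arXiv:0705.0016.
\bibitem{HHLR} M.~Headrick, V.E.~Hubeny, A.~Lawrence and M.~Rangamani, \emph{Causality \& holographic entanglement entropy}, arXiv:1408.6300.
\bibitem{DHW} X.~Dong, D.~Harlow and A.C.~Wall, \emph{Reconstruction of bulk operators within the entanglement wedge in gauge-gravity duality}, arXiv:1601.05416.
\bibitem{Wall} A.C.~Wall, \emph{Maximin surfaces, and the strong subadditivity of the covariant holographic entanglement entropy}, arXiv:1211.3494.
\bibitem{BT} G.~Barnich and C.~Troessaert, \emph{Aspects of the BMS/CFT correspondence}, arXiv:1001.1541.
\bibitem{Bagchi} A.~Bagchi, \emph{Correspondence between asymptotically flat spacetimes and nonrelativistic conformal field theories}, arXiv:1006.3354.
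\bibitem{BBGR} A.~Bagchi, R.~Basu, D.~Grumiller and M.~Riegler, \emph{Entanglement entropy in Galilean conformal field theories and flat holography}, arXiv:1410.4089.
\bibitem{JSW} H.~Jiang, W.~Song and Q.~Wen, \emph{Entanglement entropy in flat holography}, arXiv:1706.07552.
\bibitem{HR} E.~Hijano and C.~Rabideau, \emph{Holographic entanglement and Poincar\'e blocks in three dimensional flat space}, arXiv:1712.07131.
\bibitem{Swing} L.~Apolo, H.~Jiang, W.~Song and Y.~Zhong, \emph{Swing surfaces and holographic entanglement beyond AdS/CFT}, arXiv:2006.10740.
\bibitem{Modular} L.~Apolo, H.~Jiang, W.~Song and Y.~Zhong, \emph{Modular Hamiltonians in flat holography and (W)AdS/WCFT}, arXiv:2006.10741.
\bibitem{AF} M.~Asadi and R.~Fareghbal, \emph{Holographic calculation of BMSFT mutual and 3-partite information}, arXiv:1802.06618.
\bibitem{Basu} D.~Basu, A.~Chandra, V.~Raj and G.~Sengupta, \emph{Entanglement wedge in flat holography and entanglement negativity}, arXiv:2106.14896.
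\bibitem{Basak} J.K.~Basak, H.~Chourasiya, V.~Raj and G.~Sengupta, \emph{Reflected entropy in Galilean conformal field theories and flat holography}, arXiv:2202.01201.
\bibitem{Camargo} H.A.~Camargo, P.~Nandy, Q.~Wen and H.~Zhong, \emph{Balanced partial entanglement and mixed state correlations}, arXiv:2201.13362.
\bibitem{Liu} Y.~Liu, \emph{Revisiting 3D flat holography: causality structure and modular flow}, arXiv:2309.05220.
\bibitem{CP} J.~Caminiti and S.~Pasterski, \emph{Swing surfaces in AdS/CFT}, arXiv:2611.15854.
\bibitem{SY} J.~Sim\'on and B.~Yu, \emph{Flipped modular flow and AdS$_3$ swing surfaces}, arXiv:2612.33142.
\bibitem{MS} R.C.~Myers and B.~Sivilotti, \emph{Flat space entanglement from wedge holography}, arXiv:2611.31414.
\bibitem{GK} A.~Ghosh and C.~Krishnan, \emph{A holographic entanglement entropy at spi}, arXiv:2311.16056.
\bibitem{CPST} C.-H.~Chen, G.~Penington, G.~Satishchandran and E.~Tabor, \emph{Holographic algebras at null infinity}, arXiv:2609.01706.
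\bibitem{Drumm} T.A.~Drumm, \emph{Fundamental polyhedra for Margulis space-times}, Topology {\bf 31} (1992) 677.
\bibitem{DG} T.A.~Drumm and W.M.~Goldman, \emph{The geometry of crooked planes}, Topology {\bf 38} (1999) 323.
\bibitem{BCDG} J.-P.~Burelle, V.~Charette, T.A.~Drumm and W.M.~Goldman, \emph{Crooked halfspaces}, Enseign.\ Math.\ {\bf 60} (2014) 43, arXiv:1211.4177.
\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Margulis spacetimes via the arc complex}, arXiv:1407.5422.
\bibitem{KN} C.N.~Kozameh and E.T.~Newman, \emph{Theory of light cone cuts of null infinity}, J.\ Math.\ Phys.\ {\bf 24} (1983) 2481.
\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer (2003), chapter 17.
\bibitem{MPS} A.~May, G.~Penington and J.~Sorce, \emph{Holographic scattering requires a connected entanglement wedge}, arXiv:1912.05649.
\bibitem{AP} A.~Arayath and S.~Pasterski, \emph{Generalized entanglement wedges and the connected wedge theorem}, arXiv:2604.22612.
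\end{thebibliography}
\end{document}
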